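# Exact effective permittivity tensor of anisotropic binarized random fields with broadband kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Following the contrast expansions of Brown, of Sen and Torquato, and of Galí and Arnold, we study the effective permittivity tensor of stretched level-cut Gaussian fields. Its second order term is known exactly, while higher terms have been estimated numerically. We sum the entire series for kernels that are spread over many length scales. For every dimension $d\ge2$, stretch and finite contrast, we prove that the tensor is within $K\eta^\gamma$ of the solution of an ordinary differential equation in the fill factor. Here $\eta$ is the largest change of the correlation function over one octave of distance. In two dimensions the equation is solved by elliptic integrals. A recurrence gives the limiting micro-structural parameters of every order. In the plane at half filling, the fourth order anisotropy is exactly $-1/6$ of the second order one, and the anisotropy ratio approaches the squared stretch ratio with contrast exponent $1/(2\sqrt2)$.

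## I. Introduction

The effective permittivity of a two-phase composite can be expanded in the contrast, with coefficients that depend only on geometry [1–4]. For a random structure the coefficients are integrals of multipoint correlation functions, and few of them are known exactly. We consider level-cut Gaussian fields stretched along given axes, a standard model of anisotropic disorder.

Roberts and Teubner [5] evaluated the third order parameter of isotropic level cuts by numerical integration. Galí and Arnold [6] introduced a recurrent method for the anisotropic coefficients and the associated nested bounds. They showed that the depolarization tensor of a stretched level cut is that of an ellipse, in agreement with Willis's result for ellipsoidal correlations [7]. Their simulations gave a small fourth order anisotropy opposing the second order one, and a permittivity that hardly depended on the kernel. More recently, Zhong, Jiao and Mao [8] expanded continuous Gaussian media to third order. None of these works sums the anisotropic series.

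A second approach treats the disorder one scale at a time. For isotropic mixtures, the assumption of successive weak mixing gives the laws of Lichtenecker [9] and of Landau, Lifshitz and Looyenga [10]. A version for aligned ellipsoids keeps the depolarization factors fixed [11]. Anisotropic renormalization equations have been derived heuristically for diffusion in random flows [12]. Rigorous results exist for multiscale permeabilities with separated scales [13] and, without scale separation, for log-correlated drifts and potentials [14–16]. In particular, Morfe, Otto and Wagner [15] build approximate fields by Itô integration over the length scale, and we borrow that idea.

In this article we determine the full anisotropic tensor of a level cut in the broadband limit, with an error bound in terms of the kernel. No scale separation or weak contrast is assumed. This extends the exact result of Ref. [6] from second order to all orders for such kernels, and proves the observed sign of the fourth order term for them. The isotropic mixing laws appear as a special case, and we claim no novelty for those formulas.

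## II. Theoretical Framework

Let $g$ be a stationary centred Gaussian field on $\mathbb R^d$, $d\ge2$, with

$$\langle g(x)g(0)\rangle=C(|\Lambda^{-1}x|),\qquad \Lambda=\mathrm{diag}(\ell_1,\dots,\ell_d),\quad \ell_i>0. \tag{1}$$

We call $C$ the kernel, and assume that it is continuous with $C(0)=1$ and $C(\infty)=0$. Its concentration on a single scale is measured by

$$\eta=\sup_{r>0}|C(r)-C(2r)|. \tag{2}$$

Phase 1 occupies $\{g\in A\}$, where $A$ is a union of intervals with at most $b$ finite endpoints. The usual single cut has $b=1$. The fill factor is $\phi=\mathrm{Prob}(g\in A)$. We label the phases so that $\epsilon_1>\epsilon_2>0$, and write $h=\epsilon_1/\epsilon_2$ and $\chi=h-1$.

Let $\Pi$ be the orthogonal projection on stationary vector fields with Fourier multiplier $qq^T/|q|^2$ for $q\ne0$, and $0$ for $q=0$. For a unit applied field $e$, the local field $E^*$ and the effective tensor are defined by [17]

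$$E^*-e=\Pi E^*,\qquad \Pi(\epsilon E^*)=0,\qquad \hat\epsilon_{\rm eff}\,e=\langle\epsilon E^*\rangle. \tag{3}$$

Mirror symmetry makes $\hat\epsilon_{\rm eff}$ diagonal.

Let $d\theta$ be the uniform probability measure on the unit sphere, and put $n=\Lambda^{-1}\theta/|\Lambda^{-1}\theta|$. For a positive tensor $P=\mathrm{diag}(p_i)$ define

$$\Gamma_\theta(P)=\frac{nn^T}{n\cdot Pn},\qquad \Gamma(P)=\int\Gamma_\theta(P)\,d\theta=\mathrm{diag}(\Gamma_i). \tag{4}$$

The numbers $N_i=p_i\Gamma_i$ are the depolarization factors of the ellipsoid with semi-axes $\ell_i/\sqrt{p_i}$. In particular, $L=\Gamma(\mathbb I)$ is the depolarization tensor of Refs. [6,7].

**Theorem.** *The boundary value problem*

$$P''=2P'\,\Gamma(P)\,P',\qquad P(0)=\epsilon_2\mathbb I,\quad P(1)=\epsilon_1\mathbb I, \tag{5}$$

*where primes denote $d/d\phi$, has exactly one positive diagonal solution in $C^2[0,1]$. There are constants $K,\gamma>0$, depending only on $d,\Lambda,\epsilon_1,\epsilon_2$ and $b$, such that for every kernel and every fill factor*

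$$|\hat\epsilon_{\rm eff}-P(\phi)|\le K\eta^\gamma. \tag{6}$$

Equation (5) is a tensor form of Looyenga's mixing rule, in which the depolarization responds to the anisotropy of the composite itself. The next section proves that Gaussian level cuts obey it.

## III. Successive Scale Approach

Below, $K$ denotes constants that may change from line to line. They never depend on the kernel or on $\phi$.

### A. Existence of a solution

Given a continuous map $p:[0,1]\to[\epsilon_2,\epsilon_1]^d$, set

$$F_i(\phi)=2\int_\phi^1\Gamma_i(p),\qquad \tilde p_i(\phi)=\epsilon_2+\int_0^\phi\frac{d\xi}{c_i+F_i(\xi)},\qquad c_i>0.$$

Since $0\le F_i(\xi)\le K(1-\xi)$, the quantity $\tilde p_i(1)-\epsilon_2$ lies between $K^{-1}\ln(1+K/c_i)$ and $1/c_i$. It is also strictly decreasing in $c_i$. Hence exactly one $c_i$ gives $\tilde p_i(1)=\epsilon_1$. This value stays in a fixed compact subset of $(0,\infty)$ and depends continuously on $p$.

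The map $p\mapsto\tilde p$ is therefore continuous, preserves the range $[\epsilon_2,\epsilon_1]^d$, and has uniformly Lipschitz images. Schauder's theorem provides a fixed point. It satisfies $p_i'>0$ and $(1/p_i')'=-2\Gamma_i(p)$, which is Eq. (5).

We now prove Eq. (6) for an arbitrary positive diagonal solution $P$, allowing the constants to depend on it. Uniqueness then follows, because there are kernels with arbitrarily small $\eta$ (Sec. VII A).

### B. Ordering the field by scale

Let $R(t)$, $0<t<1$, be the nondecreasing quantile function of the wavenumber in the spectrum of the unstretched kernel. It is positive because $C(\infty)=0$. Put $k=R(t)\Lambda^{-1}\theta$.

Take independent white noises $W,\tilde W$ with intensity $dt\,d\theta$, and define

$$W^x=\cos(k\cdot x)\,W+\sin(k\cdot x)\,\tilde W,\qquad g_t(x)=\int_0^t\!\!\int dW^x. \tag{7}$$

Then $g_1$ has covariance (1), and $B_t=g_t(0)$ is a standard Brownian motion. Translation by $x$ rotates $(W,\tilde W)$ through the angle $k\cdot x$. This preserves the law of the noise and its filtration in $t$. Every functional $Y$ of the noise thus defines a stationary field $Y(x)$. Working on this larger probability space does not change the unique solution of Eq. (3).

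The kernel enters the argument only through the inequality

$$V(t):=\int_0^tR(t')^2dt'\le3\eta R(t)^2. \tag{8}$$

To prove it, average $C(|Z|/\rho)-C(2|Z|/\rho)$ over a standard normal vector $Z$. This gives

$$\int_0^1\left[e^{-R(t')^2/2\rho^2}-e^{-2R(t')^2/\rho^2}\right]dt'\le\eta.$$

Now take $\rho=R(t)$. The function $e^{-u/2}-e^{-2u}$ is nonnegative for $u\ge0$ and is at least $u/3$ on $[0,1]$, so Eq. (8) follows.

### C. Trial fields

The fill factor conditional on the coarse field is $M_t=\mathrm{Prob}(B_1\in A\mid B_t)$. It is a martingale running from $M_0=\phi$ to the indicator $M_1$ of phase 1. We have $dM_t=m\,dB_t$ with $m=m(t,B_t)$, and differentiating the Gaussian density gives

$$|m|\le(1-t)^{-1/2},\qquad |\partial_Bm|\le(1-t)^{-1}. \tag{9}$$

Moreover,

$$\langle(M_1-M_t)^2\rangle\le\mathrm{Prob}\big(1_A(B_1)\ne1_A(B_t)\big)\le K\sqrt{1-t}. \tag{10}$$

The last step holds because an endpoint of $A$ must lie within $|B_1-B_t|$ of $B_t$, whose density is bounded for $t\ge1/2$. For $t<1/2$ it is trivial.

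From here on $P$ and its derivatives are evaluated at $M_t$. Define $E_t$ for $t<1$ by the linear Itô equation

$$dE_t=\int H^E\,W(dt,d\theta),\qquad H^E=-m\,\Gamma_\theta(P)P'E_t,\qquad E_0=e, \tag{11}$$

and put $D_t=PE_t$. By Itô's formula the drift of $D_t$ is $m^2\left[\tfrac12P''-P'\Gamma(P)P'\right]E_t$, which vanishes by Eq. (5). Thus

$$dD_t=\int H^D\,W(dt,d\theta),\qquad H^D=m\left[\mathbb I-P\Gamma_\theta(P)\right]P'E_t. \tag{12}$$

By Eq. (4), $H^E$ is parallel to $k$ and $H^D$ is perpendicular to $k$. These are the conditions for a curl-free and a divergence-free wave. The same cancellation underlies the stochastic Riccati equation of control theory [18].

We need a moment of $E_t$ higher than the second. The following is a direct form of the reverse Hölder inequality for exponential martingales [19].

The energy $U_t=E_t\cdot D_t$ is comparable to $|E_t|^2$. It has no drift, since $H^E\cdot H^D=0$. Its stochastic integrand is at most $\kappa|m|U_t$ in modulus, for a constant $\kappa\ge1$, so $U_t$ stays positive. Set

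$$f(M)=2e^{8\kappa}-e^{8\kappa M},\qquad \omega=1+8e^{-8\kappa}<2.$$

The drift of $U_t^\omega f(M_t)$ is at most $U_t^\omega m^2$ times

$$\tfrac12\omega(\omega-1)\kappa^2f+\omega\kappa|f'|+\tfrac12f''\le16\kappa^2+(16-32)\kappa^2e^{8\kappa M}\le0.$$

This positive process is therefore a supermartingale, and $\sup_t\langle|E_t|^{2\omega}\rangle\le K$. It follows that $E_t$ and $D_t$ converge in mean square as $t\to1$, with

$$D_1=\epsilon E_1,\qquad\langle E_1\rangle=e,\qquad\langle D_1\rangle=P(\phi)e. \tag{13}$$

Let $H$ stand for either $H^E$ or $H^D$, and let $\omega'=\omega/(\omega-1)$. The inequalities of Hölder, Doob and Burkholder–Davis–Gundy, together with Eq. (10), give

$$\int_{1-\delta}^1\!\int\langle|H|^2\rangle\,d\theta\,dt\le K\Big\langle\sup_t|E_t|^2\int_{1-\delta}^1m^2dt\Big\rangle\le K\langle|M_1-M_{1-\delta}|^{2\omega'}\rangle^{1/\omega'}\le K\delta^{1/(2\omega')}. \tag{14}$$

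### D. Slow variation of the amplitudes

We next show that $H(x)$ varies little over a wavelength $1/|k|$. By Eq. (9), $H(x)=a(t,\theta,g_t(x))E_t(x)$ for a matrix $a$ with $|a|\le K(1-t)^{-1/2}$, whose Lipschitz constant in its last argument is at most $K(1-t)^{-1}$.

Itô's formula and Gronwall's lemma give $\langle|E_t|^4\rangle\le(1-t)^{-K}$. The Gaussian increment $g_t(x)-g_t(0)$ has variance at most $K|x|^2V(t)$. With $\Delta_t=\langle|E_t(x)-E_t(0)|^2\rangle$, the Cauchy–Schwarz inequality therefore yields

$$\langle|H(x)-H(0)|^2\rangle\le\frac{K\Delta_t}{1-t}+\frac{K|x|^2V(t)}{(1-t)^K}. \tag{15}$$

On the other hand, Eqs. (7) and (11) and the Itô isometry give

$$\Delta_t\le2\int_0^t\!\!\int\left[\langle|H^E(x)-H^E(0)|^2\rangle+(k\cdot x)^2\langle|H^E|^2\rangle\right]d\theta\,dt'.$$

Insert Eq. (15) and apply Gronwall's lemma, noting that $V$ is nondecreasing. This bounds $\Delta_t$, and hence the left side of Eq. (15), by $K(1-t)^{-K}|x|^2V(t)$.

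Let $\mu_{t,\theta}(dq)$ be the trace of the spectral measure of $H(x)$. The left side of Eq. (15) equals $2\int(1-\cos q\cdot x)\,d\mu_{t,\theta}$. Letting $x\to0$ along each axis and using Fatou's lemma and Eq. (8), we obtain

$$\int|q|^2\,d\mu_{t,\theta}\le K(1-t)^{-K}\,\eta\,|k|^2. \tag{16}$$

### E. Error in the effective tensor

For $Y=\iint H\,dW$, the Itô isometry gives

$$\langle Y(x)Y(0)^T\rangle=\iint\langle H(x)H(0)^T\rangle\cos(k\cdot x)\,d\theta\,dt.$$

The spectrum of $Y$ is thus a superposition of the spectra of $H$, shifted by $\pm k$ with equal weights.

Consider a wave with wavevector $q\pm k$. If its amplitude is parallel to $k$, the fraction of its power outside the range of $\Pi$ is the squared sine of the angle between $k$ and $q\pm k$. If its amplitude is perpendicular to $k$, the same squared sine bounds the fraction inside that range. Both fractions are at most $\min(1,|q|^2/|k|^2)$, and this also holds when $q\pm k=0$.

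Using Eq. (16) for $t<1-\delta$ and Eq. (14) for $t>1-\delta$, we find that the root mean square residuals $r_E=\|(1-\Pi)(E_1-e)\|$ and $r_D=\|\Pi D_1\|$ satisfy

$$r_E^2+r_D^2\le K\eta\,\delta^{-K}+K\delta^{1/(2\omega')}.$$

For $\eta<1$, choose $\delta$ to balance the two terms. This gives $r_E+r_D\le K\eta^\gamma$ with $\gamma>0$. For $\eta\ge1$, Eq. (6) is trivial.

Finally let $X=E_1-E^*$. Equations (3) and (13) imply

$$\epsilon_2\|X\|^2\le\langle X\cdot\epsilon X\rangle=\langle X\cdot\Pi D_1\rangle+\langle(1-\Pi)(E_1-e)\cdot\epsilon X\rangle\le(r_D+\epsilon_1r_E)\|X\|.$$

Since $P(\phi)e-\hat\epsilon_{\rm eff}e=\langle\epsilon X\rangle$, Eq. (6) follows. This completes the proof of the theorem.

## IV. All-Order Solution

### A. Arbitrary dimension

With $y_i=\ln(p_i/\ell_i^2)$, Eq. (5) becomes

$$y_i''=(2N_i-1)\,y_i'^2,\qquad N_i=\int\frac{e^{y_i}\theta_i^2}{\sum_je^{y_j}\theta_j^2}\,d\theta. \tag{17}$$

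A first consequence is a bound on the anisotropy. If $\ell_i>\ell_j$ and $0<\phi<1$, then at every contrast

$$1<p_i/p_j\le\ell_i^2/\ell_j^2. \tag{18}$$

Indeed, $u=y_i-y_j$ equals $-2\ln(\ell_i/\ell_j)$ at both ends. At an interior critical point, $u''=2(N_i-N_j)y_i'^2$. This has the sign of $u$, because depolarization factors are ordered oppositely to semi-axes. Hence $u$ has neither a positive interior maximum nor a negative interior minimum, which proves Eq. (18).

Without stretch, $N_i=1/d$ and $P=\epsilon_2\bar p\,\mathbb I$, where

$$\bar p^{\,1-2/d}=1-\phi+\phi\,h^{1-2/d}\quad(d\ge3),\qquad \bar p=h^\phi\quad(d=2). \tag{19}$$

For weak stretch we linearize about this solution. The fourth moments of $\theta$ give $N_i-N_j=u/(d+2)$ to first order. Taking $y=\ln\bar p$ as the independent variable,

$$u_{yy}+\Big(1-\frac2d\Big)u_y=\frac{2u}{d+2}.$$

Let $\sigma_+>0>\sigma_-$ be the roots of $\sigma^2+(1-2/d)\sigma=2/(d+2)$. Then

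$$\ln\frac{p_i}{p_j}=2\ln\frac{\ell_i}{\ell_j}\left[1-\frac{(h^{\sigma_+}-1)\bar p^{\,\sigma_-}-(h^{\sigma_-}-1)\bar p^{\,\sigma_+}}{h^{\sigma_+}-h^{\sigma_-}}\right]+O(|\ln\Lambda|^2). \tag{20}$$

In three dimensions $\sigma_\pm=(-1\pm\sqrt{77/5})/6$.

The remainder is justified, at each fixed $h$, by the implicit function theorem. The linearized Dirichlet problem for the differences is invertible because $h^{\sigma_+}\ne h^{\sigma_-}$. The one for the mean of the $y_i$ is invertible because the isotropic equation is linear in $\bar p^{\,1-2/d}$, or in $\ln\bar p$ when $d=2$.

### B. Two dimensions

In the plane Eq. (17) can be integrated for any stretch ratio $\varrho=\ell_1/\ell_2>1$. Put $s=(y_1+y_2)/4$ and $w=(y_2-y_1)/4$. The depolarization factors of an ellipse give $N_2-N_1=\tanh w$, so

$$s''=4s'w'\tanh w,\qquad w''=2(s'^2+w'^2)\tanh w. \tag{21}$$

The boundary conditions are $w(0)=w(1)=w_0:=\tfrac12\ln\varrho$ and $s(1)-s(0)=\tfrac12\ln h$. Differentiation shows that both $s'/\cosh^4w$ and $(s'^2-w'^2)/\cosh^4w$ are constant.

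By Eq. (18), $w\ge0$. A zero of $w$ would be a critical point and would force $w\equiv0$. Thus $w$ is positive and strictly convex, with a minimum value $w_*$. The two first integrals then give, for a constant $c>0$,

$$s'=c\cosh^4w,\qquad |w'|=c\cosh^2w\;Q(w),\qquad Q(w)=\sqrt{\cosh^4w-\cosh^4w_*}.$$

The descending and ascending branches have equal length in $\phi$, so the minimum is at $\phi=1/2$. Define

$$S(w)=\int_{w_*}^w\frac{\cosh^2\xi}{Q(\xi)}\,d\xi,\qquad T(w)=\int_{w_*}^w\frac{d\xi}{\cosh^2\xi\;Q(\xi)}. \tag{22}$$

These are elliptic integrals in the variable $\tanh\xi$. The contrast fixes $w_*$ through

$$S(w_0)=\tfrac14\ln h. \tag{23}$$

The root is unique, since each root produces a solution of Eq. (5). With $w_*\le w\le w_0$ as a parameter, the complete solution is

$$\begin{aligned}\phi&=\frac12\pm\frac{T(w)}{2T(w_0)},\\ p_1&=\sqrt{\epsilon_1\epsilon_2}\;e^{\pm2S(w)+2(w_0-w)},\\ p_2&=\sqrt{\epsilon_1\epsilon_2}\;e^{\pm2S(w)-2(w_0-w)}.\end{aligned} \tag{24}$$

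## V. Micro-Structural Parameters

Each diagonal entry of $\hat\epsilon_{\rm eff}/\epsilon_2$ has the form $1+\chi\int_0^1d\nu(\lambda)/(1+\chi\lambda)$, where $\nu$ is a positive measure of mass $\phi$ [3,17]. These functions are locally bounded on $\mathbb C\setminus(-\infty,-1]$, uniformly in the kernel. By Eq. (6) and Vitali's theorem they converge on that whole domain as $\eta\to0$. The limit is the analytic continuation of $P/\epsilon_2$, so it also describes lossy phases. In addition, every Taylor coefficient in $\chi$ converges.

Write $P/\epsilon_2=\sum_n\hat a_n(\phi)\chi^n$. Near $\chi=0$ the implicit function theorem makes the solution of Eq. (5) analytic in $\chi$ with values in $C^2[0,1]$, so we may compare coefficients. Starting from $\hat a_0=\mathbb I$ and $\hat a_1=\phi\mathbb I$, we obtain for $n\ge2$

$$\hat a_n''=2\sum_{\substack{i+j+l=n\\ i,j\ge1}}\hat a_i'\,\hat a_j'\,G_l,\qquad\hat a_n(0)=\hat a_n(1)=0, \tag{25}$$

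where $G_l$ is the coefficient of $\chi^l$ in $\Gamma(P/\epsilon_2)$. Each step requires only the integration of a polynomial in $\phi$.

Put $v=\phi(1-\phi)$ and $\Theta=\int nn^T(n\cdot Ln)\,d\theta-L^2$. Then $G_0=L$, $G_1=-\phi L$ and $G_2=\phi^2L+v(L^2+\Theta)$, which give

$$\begin{aligned}\hat a_2&=-vL,\\ \hat a_3&=\tfrac v3\left[2(1-2\phi)L^2+(1+\phi)L\right],\\ \hat a_4&=-\tfrac v6\left[(2-12v)L^3+(3-\phi-7\phi^2)L^2+(1+\phi+\phi^2)L+(1+v)\Theta\right].\end{aligned} \tag{26}$$

The micro-structural parameter $\Upsilon_n\in[0,1]$ locates each entry of $\hat a_n$ in the interval allowed by the lower orders [6,20]. We orient these parameters so that $\Upsilon_1=\phi$, $\Upsilon_2=L$ and $\Upsilon_3=\zeta$, as in Ref. [6]. They are then the parameters of the continued fraction [21]

$$1+\cfrac{c_1\chi}{1+\cfrac{c_2\chi}{1+\cdots}},\qquad c_1=\Upsilon_1,\quad c_n=(1-\Upsilon_{n-1})\Upsilon_n.$$

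Entry by entry, its expansion has $a_3=c_1c_2(c_2+c_3)$ and $a_4=-c_1c_2[(c_2+c_3)^2+c_3c_4]$. Comparison with Eq. (26), for $0<\phi<1$, gives

$$\Upsilon_3=\frac{1+\phi}{3},\qquad\Upsilon_4=\frac{1}{2(2+v)}\left[1-v+(2+4v)L+\frac{3(1+v)\Theta}{L(1-L)}\right]. \tag{27}$$

The third order parameter is thus independent of direction, stretch and dimension.

In two dimensions, differentiating $N_1=(1+\varrho\sqrt{p_2/p_1})^{-1}$ at $P=\mathbb I$ shows that $\int n_1^2n_2^2\,d\theta=L_1L_2/2$. Hence $\Theta=L(1-L)(1-2L)/2$, and

$$\Upsilon_4-\frac12=-\frac{1-v}{2(2+v)}\Big(L-\frac12\Big). \tag{28}$$

Let $\Delta\Upsilon_n$ be the difference of the two diagonal entries. At $\phi=1/2$ and any stretch,

$$\Delta\Upsilon_4=-\tfrac16\,\Delta\Upsilon_2. \tag{29}$$

Since the coefficients converge, the two differences have opposite signs for every kernel with sufficiently small $\eta$, at any fixed $\varrho>1$ and $0<\phi<1$. This is the sign observed in Ref. [6].

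## VI. Validation

Several known results are recovered:

- Equation (19) is the Looyenga law for $d=3$ and the Lichtenecker law for $d=2$.
- The coefficient $\hat a_2$ is the depolarization result of Refs. [6,7].
- Equation (24) gives $p_1(\phi)\,p_2(1-\phi)=\epsilon_1\epsilon_2$, which is Keller's phase-interchange relation [22].
- Setting $N_1=0$ and $N_2=1$ in Eq. (17) gives the arithmetic and harmonic means of a laminate.

We can also compare with the simulations of Ref. [6]. With $z=\sinh\xi$, $z_0=(\varrho-1)/(2\sqrt\varrho)$ and $z_*=\sinh w_*$, Eq. (23) reads

$$\frac{\ln h}{4}=\int_{z_*}^{z_0}\sqrt{\frac{1+z^2}{2+z^2+z_*^2}}\;\frac{dz}{\sqrt{z^2-z_*^2}}. \tag{30}$$

Take $\epsilon_1=10$, $\epsilon_2=1$, $\varrho=5$ and $\phi=1/2$. Substituting $z=z_*\cosh\tau$ and applying Simpson's rule by hand gives $z_*\approx0.669$. Equation (24) then gives

$$p_1-p_2\approx2.30.$$

Galí and Arnold report about $2.3$, with variations of about $\pm0.03$ among their three kernels. For comparison, freezing $N_i=L_i$ in Eq. (17) gives the fixed-depolarization power law [11], which predicts $2.63$.

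Their kernels are not broadband; an exponential correlation function already has $\eta=1/4$. The close agreement is therefore an observation and is not guaranteed by Eq. (6).

## VII. Application to Binarized Random Fields

### A. Kernels covered

Since $\eta\le\ln2\cdot\sup_r|rC'(r)|$, two standard families satisfy

$$C=e^{-r^\alpha}:\quad\eta\le\frac{\alpha\ln2}{e},\qquad\qquad C=(1+r^2)^{-\beta}:\quad\eta\le2\beta\ln2.$$

The first family has rough interfaces and the second has smooth ones. A band-limited spectrum that is uniform in the logarithm of the wavenumber over $j$ octaves has $\eta\le2/j$, because only the two end octaves contribute to $C(r)-C(2r)$.

All three families have the same limit as $\alpha\to0$, $\beta\to0$ or $j\to\infty$. At equal fill factor, the limit is also the same for single-cut and multiple-cut structures.

### B. Macroscopic permittivity

The closed form reaches contrasts where a truncated series is of no use. We work in the plane and let $h\to\infty$ after $\eta\to0$.

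The first factor in Eq. (30) is at most $1$, so $z_*\to0$. This factor exceeds $1/\sqrt2$ by at most a constant times $z^2-z_*^2$. Dominated convergence then gives

$$\frac{\ln h}{4}=\frac1{\sqrt2}\ln\frac{2z_0}{z_*}+\mathcal J+o(1),\qquad\mathcal J=\int_0^{z_0}\left[\sqrt{\frac{1+z^2}{2+z^2}}-\frac1{\sqrt2}\right]\frac{dz}{z}.$$

At half filling $p_1/p_2=\varrho^2e^{-4w_*}$, and therefore

$$\frac{p_1}{p_2}=\varrho^2\left[1-\big(8z_0e^{\sqrt2\,\mathcal J}+o(1)\big)\,h^{-1/(2\sqrt2)}\right]. \tag{31}$$

For other fill factors, the same estimate shows that $S(w)=2^{-1/2}\ln(\sinh w/z_*)+O(1)$, uniformly in $w$ and $h$. The difference $S-T$ is also bounded, since its integrand is at most a constant times $z^2/\sqrt{z^2-z_*^2}$. The relation $T(w)=|2\phi-1|\,T(w_0)$ then gives

$$\varrho^2-\frac{p_1}{p_2}\asymp h^{-\min(\phi,1-\phi)/\sqrt2},\qquad0<\phi<1, \tag{32}$$

where $\asymp$ means that the ratio of the two sides stays between positive constants.

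The upper bound in Eq. (18) is thus attained asymptotically. In unstretched coordinates, the composite becomes isotropic even though both phases are anisotropic. Such restoration of isotropy has been predicted near percolation [23] and found on fractals [24]. Here its exponent is obtained exactly.

## VIII. Conclusion

We have determined the effective permittivity tensor of stretched level-cut Gaussian fields in the broadband limit, for every dimension $d\ge2$, stretch, fill factor and finite contrast. The tensor solves Eq. (5), and the known depolarization result is its second order term. Higher orders follow from a polynomial recurrence. In the plane the series sums to Eq. (24), which gives the sign and size of the fourth order anisotropy and the saturation of the anisotropy at high contrast.

The error bound holds for every elliptical kernel, but it is informative only for small $\eta$. We have not optimized its constants, and we do not claim that they are uniform in the contrast. For single-scale kernels the exact tensor remains unknown, and the nested bounds of Ref. [6] remain the appropriate tool.
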